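\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SSi}{\mathbf{S}}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\wD}{\widetilde{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Time flat untrapped surfaces]{Time flat untrapped surfaces and a conjecture of Bray and Jauregui}
\author{Claude}
\date{Autonomous unpublished manuscript}

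\begin{abstract}
We prove that a closed connected time flat surface which bounds a spacelike hypersurface in Minkowski spacetime lies in a hyperplane, as conjectured by Bray and Jauregui. This holds in every dimension and for every topology. It follows from a sharp inequality for untrapped submanifolds of static spacetimes satisfying the null convergence condition. An embedded time flat torus shows that the bounding assumption cannot be dropped, which answers a question of Bray. Using the Dirac operator, we also obtain a rigidity theorem for the constraint equations whose boundary model is an arbitrary untrapped sphere in Minkowski spacetime.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{raulot}, S. Raulot bounds the first Dirac eigenvalue of an untrapped surface from below in terms of the length of its mean curvature vector $\HH$. From the equality case he derives an Alexandrov theorem in Minkowski spacetime and a rigidity theorem for initial data sets with round boundary.

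In codimension two the vector $\HH$ also has a direction. The way this direction turns in the normal bundle is measured by a one-form $\alpha$, the analogue of the torsion of a space curve. H. Bray and J. Jauregui \cite{bj} call a surface {\it time flat} if
\[
\Div_\Sigma\alpha=0.
\]
They show that, under the dominant energy condition, the Hawking mass of a connected time flat surface has nonnegative derivative in every outward spacelike, uniformly area expanding direction (see also \cite{bjm}). The same equation says that the Euclidean embedding used in the Liu--Yau mass \cite{liuyau} is a critical point of the Wang--Yau energy \cite{wy}. Surfaces in a spacelike hyperplane of $\R^{3,1}$ satisfy $\alpha=0$, and the following converse was proposed in 2013.

\begin{conjecture}[Bray--Jauregui \cite{bj}]
A closed connected time flat surface contained in a complete spacelike hypersurface of $\R^{3,1}$ lies in a spacelike hyperplane.
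\end{conjecture}

Bray also asked whether every time flat surface of $\R^{3,1}$ lies in a hyperplane (see \cite{cww}). The analogue of the conjecture for curves in $\R^{2,1}$ is treated in \cite{bj}. P.-N. Chen, M.-T. Wang and Y.-K. Wang \cite{cww} prove its linearization at mean convex hypersurfaces of $\R^n$. They also obtain the conclusion for axially symmetric spheres, for spheres with $\alpha=0$, and for star-shaped submanifolds with $\alpha=0$ in the Minkowski and Schwarzschild spacetimes. In each of these global results, the vanishing of the whole form $\alpha$ is either assumed or forced by symmetry.

In this paper we prove the conjecture in all dimensions, and we answer Bray's question in the negative.

\subsection{The main estimate}

All objects are smooth. Let $(\E^{n+1},\<\,,\,\>)$, $n\geq2$, be a time oriented Lorentzian manifold with Levi-Civita connection $\nabla^\E$. Let $\Sigma^{n-1}$ be a closed immersed spacelike submanifold with induced metric $\sigma$. We choose the sign of its mean curvature vector so that
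\[
\<\HH,Z\>=\Div_\Sigma Z
\]
for every normal field $Z$. In Minkowski spacetime, this means that $\HH=-\Delta_\Sigma x$, where $x$ is the position vector. We call $\Sigma$ {\it untrapped} if $\<\HH,\HH\>>0$ everywhere. In this case we let $e=\HH/|\HH|$, we denote by $e^\perp$ the future unit normal orthogonal to $e$, and we set
\[
\alpha(Y)=\<\nabla^\E_Ye,e^\perp\>,\qquad Y\in T\Sigma.
\]
If $\Sigma$ bounds a spacelike hypersurface with outward unit conormal $\nu$, we say that $\HH$ {\it points outward} when $\<\HH,\nu\>>0$. Integrals are taken with respect to the induced measures. Our main result is the following.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed connected untrapped submanifold of $\R^{n,1}$ which bounds a compact immersed spacelike hypersurface. Then the vector
\[
\mathcal{P}(\Sigma):=\int_\Sigma(\Div_\Sigma\alpha)\,x\ \in\R^{n,1}
\]
is either future timelike or zero. It is zero if and only if $\Sigma$ lies in a spacelike hyperplane. In particular, $\Sigma$ is time flat if and only if it lies in a spacelike hyperplane, and the Bray--Jauregui conjecture holds.
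\end{theorem}

Theorem \ref{main} comes from an inequality which requires no spatial symmetry of the spacetime.

\begin{theorem}\label{static}
Let $\E=(\R\times M,-V^2dt^2+g_M)$, with $V>0$, be a static spacetime such that $\Ric(L,L)\geq0$ for all null vectors $L$. Let $\Sigma$ be the boundary of a compact connected immersed spacelike hypersurface. If $\Sigma$ is untrapped and $\HH$ points outward, then
\begin{equation}\label{staticineq}
\int_\Sigma t\,\Div_\Sigma(V^2\alpha)\geq0.
\end{equation}
Equality holds if and only if $\Sigma$ bounds an immersed totally geodesic spacelike hypersurface.
\end{theorem}

Three further results complete these statements. Theorem \ref{schw} extends (\ref{staticineq}) to submanifolds which enclose the Schwarzschild black hole. Theorem \ref{torus} constructs an embedded time flat torus in $\R^{3,1}$ which lies in no spacelike hyperplane. Theorem \ref{rigid} shows that the Minkowski domain bounded by an untrapped sphere is determined up to scale and change of spanning hypersurface, among all initial data sets satisfying the dominant energy condition, by the metric $|\HH|^2\sigma$ and the two-form $d{*\alpha}$ of its boundary.

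\medskip

The proof of Theorem \ref{static} goes as follows. As in the work of Miao--Shi--Tam \cite{mst}, we span $\Sigma$ by a maximal hypersurface. We then pair the momentum constraint with the Killing field, as in the staticity theorems of Sudarsky--Wald \cite{sw}. The resulting boundary term involves the hyperbolic angle $\theta$ between the maximal hypersurface and $\HH$, over which we have no control. We integrate $d\theta$ by parts, as one does to find the canonical gauge in \cite{wy}. The new observation is that all the remaining terms in $\theta$ then combine into a future causal vector, however large $\theta$ is.

\begin{remark}
At second order around a hyperplane, this argument reduces to the use of Reilly's formula \cite{reilly} in \cite{mtx} and \cite{cww}. In a curved spacetime, the equation governed by Theorem \ref{static} is the weighted one, $\Div_\Sigma(V^2\alpha)=0$. We make no claim there about the unweighted equation.
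\end{remark}

\section{A new inequality in the static setting}

\subsection{Preliminaries}

Let $\Omega$ be a compact immersed spacelike hypersurface of $\E$ with boundary $\Sigma$, induced metric $g$ and future unit normal $T$. Let $K(Y,Z)=\<\nabla^\E_YT,Z\>$ be its second fundamental form. Recall that $\Omega$ is {\it maximal} if $\Tr_\Omega K=0$. With $H_\Sigma=\Div_\Sigma\nu$, we have
\[
\HH=H_\Sigma\,\nu-\Tr_\Sigma(K)\,T.
\]
Assume that $\Sigma$ is untrapped and that $\HH$ points outward, that is, $H_\Sigma>|\Tr_\Sigma(K)|$. There is then a function $\theta$ on $\Sigma$ such that
\begin{equation}\label{theta}
H_\Sigma=|\HH|\cosh\theta,\qquad \Tr_\Sigma(K)=|\HH|\sinh\theta.
\end{equation}
Hence $e=\cosh\theta\,\nu-\sinh\theta\,T$ and $e^\perp=\cosh\theta\,T-\sinh\theta\,\nu$. Differentiating the first relation and using $\<\nabla^\E_Y\nu,T\>=-K(\nu,Y)$, we find
\begin{equation}\label{alpha}
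\alpha=d\theta-K(\nu,\cdot)\quad\text{on }T\Sigma.
\end{equation}

Given a vector field $\xi$ on $\E$, we write $\xi=fT+X$ along $\Omega$, with $X$ tangent to $\Omega$. Along $\Sigma$ we write $X=b\,\nu+\xi^\top$, with $\xi^\top$ tangent to $\Sigma$.

\begin{proposition}\label{formula}
If $\Omega$ is maximal and $\xi$ is a Killing field, then
\begin{equation}\label{identity}
\int_\Sigma\alpha(\xi^\top)=\int_\Omega\big(f|K|^2-\Ric(T,X)\big)+\int_\Sigma|\HH|\,Q,
\end{equation}
where
\[
Q=f\,\theta\sinh\theta+b\,(\theta\cosh\theta-\sinh\theta).
\]
Moreover, $Q\geq0$ wherever $\xi$ is future causal.
\end{proposition}

{\it Proof:}
By the Killing equation, the symmetric part of $\nabla X$ is $-fK$. Since $\Tr_\Omega K=0$, the Codazzi equation gives $\Div_\Omega K=\Ric(T,\cdot)$. Therefore
\[
\Div_\Omega\big(K(X,\cdot)\big)=\Ric(T,X)-f|K|^2,
\]
and the divergence theorem yields
\begin{equation}\label{bulk}
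\int_\Omega\big(f|K|^2-\Ric(T,X)\big)+\int_{\partial\Omega}K(X,\nu)=0.
\end{equation}
Maximality also gives $K(\nu,\nu)=-\Tr_\Sigma(K)$. By (\ref{theta}) and (\ref{alpha}), we obtain on $\Sigma$
\[
K(X,\nu)=d\theta(\xi^\top)-\alpha(\xi^\top)-b\,|\HH|\sinh\theta.
\]
As $\xi$ is Killing, we have $\Div_\Sigma\xi=0$, that is,
\[
\Div_\Sigma\xi^\top=-\<\xi,\HH\>=-|\HH|(b\cosh\theta+f\sinh\theta).
\]
An integration by parts now gives
\begin{equation}\label{bdry}
\int_\Sigma K(X,\nu)=\int_\Sigma|\HH|\,Q-\int_\Sigma\alpha(\xi^\top).
\end{equation}
Together with (\ref{bulk}), this proves (\ref{identity}).

If $\xi$ is future causal, then $f\geq|b|$. The odd function $\theta\cosh\theta-\sinh\theta$ has the sign of $\theta$, so that
\[
\theta\sinh\theta-|\theta\cosh\theta-\sinh\theta|=\sinh|\theta|-|\theta|e^{-|\theta|}\geq0.
\]
Hence $Q\geq0$.
\hfill$\square$\\

\subsection{The static estimate}

In a static spacetime, the graph $t=u$ is spacelike when $V|\nabla u|<1$, and we then call $u$ a spacelike function. The graph is maximal when
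\begin{equation}\label{mse}
\Div_M\Big(\frac{V^2\nabla u}{\sqrt{1-V^2|\nabla u|^2}}\Big)=0.
\end{equation}
This equation is elliptic and does not involve $u$ itself, so it obeys the comparison principle. Its Dirichlet problem was solved by Bartnik--Simon \cite{bs} in Minkowski spacetime. Gerhardt \cite{gerhardt} solved it in spacetimes conformal to a product, and these include the static ones (see also \cite[Section 4]{bartnik}).

\begin{lemma}[\cite{bs,gerhardt}]\label{dirichlet}
Let $(\mathcal D,g_M)$ be a compact connected Riemannian manifold with nonempty boundary, and let $V>0$ on $\mathcal D$. If $u_0\in C^\infty(\mathcal D)$ satisfies $V|\nabla u_0|<1$ on $\mathcal D$, then (\ref{mse}) has a solution $u$, smooth and spacelike up to the boundary, with $u=u_0$ on $\partial\mathcal D$.
\end{lemma}

{\it Proof of Theorem \ref{static}:}
Let $\mathcal D\to\R\times M$ be the given spacelike immersion. Its projection to $M$ is an immersion between manifolds of the same dimension. After pulling back $g_M$ and $V$, we may therefore regard the hypersurface as the graph of a spacelike function $u_0$ over $\mathcal D$. Lemma \ref{dirichlet} provides a maximal graph $\Omega=\{t=u\}$ with the same boundary $\Sigma$.

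The graphs of $(1-s)u_0+su$, $0\leq s\leq1$, are spacelike, and their outward conormals depend continuously on $s$. Two spacelike vectors of a Lorentzian plane are never orthogonal. Hence $\HH$ also points outward with respect to $\Omega$.

We apply Proposition \ref{formula} to $\xi=\partial_t$. Put $e_0=\xi/V$ and write $T=\cosh\beta\,e_0+\sinh\beta\,v$, where $v$ is a unit vector tangent to $M$. Then
\[
f=V\cosh\beta,\qquad X=-V\sinh\beta\,(\sinh\beta\,e_0+\cosh\beta\,v).
\]
The slices of constant $t$ are totally geodesic, so $\Ric(e_0,v)=0$ and
\[
-\Ric(T,X)=f\sinh^2\beta\;\Ric(e_0+v,e_0+v)\geq0.
\]
Finally $\xi^\top=-V^2\nabla^\Sigma t$, and (\ref{identity}) gives
\begin{equation}\label{quant}
\int_\Sigma t\,\Div_\Sigma(V^2\alpha)=\int_\Sigma\alpha(\xi^\top)\geq\int_\Omega f|K|^2\geq0.
\end{equation}
If the left-hand side vanishes, then $K=0$. Conversely, if $\Sigma$ lies in a totally geodesic spacelike hypersurface, then $e^\perp$ is the unit normal of that hypersurface. It is parallel, and so $\alpha=0$.
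\hfill$\square$\\

\subsection{Surfaces enclosing a black hole}

Let $n\geq3$ and $m>0$. The Schwarzschild exterior is the Ricci flat static spacetime given by
\[
V^2=1-\frac{2m}{r^{n-2}},\qquad g_M=V^{-2}dr^2+r^2g_{\mathbb{S}^{n-1}},\qquad r>r_0:=(2m)^{\frac1{n-2}}.
\]

\begin{theorem}\label{schw}
Let $\Sigma$ be a closed connected embedded hypersurface of a spacelike graph over $\{r>r_0\}$. Assume that $\Sigma$ is untrapped and that $\HH$ points to the side of infinity. Then (\ref{staticineq}) holds, with equality if and only if $t$ is constant on $\Sigma$.
\end{theorem}

In particular, if $\Div_\Sigma(V^2\alpha)=0$, then $\Sigma$ lies in a static slice. In \cite{cww}, this conclusion is reached for star-shaped submanifolds with $\alpha=0$.

\medskip

{\it Proof:}
We first check that $t$ is constant on any connected totally geodesic spacelike hypersurface. Split its normal as $T=T_1+T_2$, with $T_1$ in the $(t,r)$-plane and $T_2$ tangent to the spheres. Let $Y$ be a unit vector of the $(t,r)$-plane orthogonal to $T_1$. The curvature tensor of the spacetime satisfies $R(T_j,Y)Y=k_jT_j$, where
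\[
k_1=(n-1)(n-2)mr^{-n},\qquad k_2=-(n-2)mr^{-n}.
\]
Both $Y$ and $Z=|T_2|^2T_1-\<T_1,T_1\>T_2$ are tangent to the hypersurface. The Codazzi equation gives
\[
0=\<R(Z,Y)Y,T\>=(k_1-k_2)\,|T_2|^2\<T_1,T_1\>,
\]
so $T_2=0$. In the spherical directions $K$ then equals $r^{-1}dr(T)$ times the metric. Hence $dr(T)=0$ and $T$ is proportional to $\partial_t$, as claimed.

If the projection $\widehat\Sigma$ of $\Sigma$ does not enclose the horizon, the result now follows from Theorem \ref{static}. Otherwise, let $\mathcal D$ be the region between the horizon and $\widehat\Sigma$, with $\widehat\Sigma$ included, and put $\mathcal D_s=\mathcal D\cap\{r\geq s\}$ for $s>r_0$ close to $r_0$. Let $t=u_0$ be the given graph and let $\Lambda=\max_\Sigma|t|$.

Fix $c\in\R$. Since $V^{-2}$ is not integrable at $r_0$, there are radial spacelike functions $a_\pm$ with $a_-<u_0<a_+$ on $\widehat\Sigma$, and with $a_+=c-1$ and $a_-=c$ near the horizon. Form $\max(\min(u_0,a_+),a_-)$ using a regularized maximum and minimum. Its gradient is a convex combination of the three gradients, so it is spacelike. It equals $u_0$ near $\widehat\Sigma$ and $c$ near the horizon. By Lemma \ref{dirichlet}, for $s$ close to $r_0$ we can solve (\ref{mse}) on $\mathcal D_s$ with values $u_0$ on $\widehat\Sigma$ and $c$ on $\{r=s\}$. Let $u_s$ be the solution for $c=0$ and let $\Omega_s$ be its graph. By comparison with constants, $|u_s|\leq\Lambda$.

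We claim that the contribution of the inner boundary $\Sigma_s=\{t=0,\ r=s\}$ to (\ref{bulk}) tends to zero as $s\to r_0$. On $\Sigma_s$ we have $\xi^\top=0$, $|b|=V|\sinh\beta|$ and $|\Tr_{\Sigma_s}(K)|=(n-1)|b|/s$. Hence
\[
|K(X,\nu)|=(n-1)\,b^2/s.
\]
For $\varepsilon>0$, the function
\[
w(r)=\int_s^r\frac{\varepsilon\,d\rho}{V(\rho)^2\sqrt{\varepsilon^2+V(\rho)^2\rho^{2n-2}}}
\]
is the radial solution of (\ref{mse}) with $V|\sinh\beta|=\varepsilon r^{1-n}$. If $s$ is close enough to $r_0$, then $w>\Lambda$ on $\widehat\Sigma$. Thus $|u_s|\leq w$ on $\mathcal D_s$, with equality on $\{r=s\}$. It follows that $|b|\leq\varepsilon s^{1-n}$ on $\Sigma_s$, which proves the claim. From (\ref{bulk}) and (\ref{bdry}) we get
\begin{equation}\label{limit}
\int_\Sigma t\,\Div_\Sigma(V^2\alpha)\geq\limsup_{s\to r_0}\int_{\Omega_s}f|K|^2\geq0.
\end{equation}

For the equality case we need a limit of the graphs. Fix $s_1$ close to $r_0$, and let $u^\pm$ be the solutions on $\mathcal D_{s_1}$ for $c=\pm\Lambda$. For $s<s_1$ we have $u^-\leq u_s\leq u^+$ on $\mathcal D_{s_1}$, with equality on $\widehat\Sigma$. Along $\widehat\Sigma$, the gradient of $u_s$ is therefore a convex combination of those of $u^\pm$. So $f$ is bounded on $\Sigma$ independently of $s$. It is also bounded on $\Sigma_s$, where $f^2=V^2+b^2$. The Jacobi equation $\Delta f=|K|^2f$ and the maximum principle then bound
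\[
f=V\big(1-V^2|\nabla u_s|^2\big)^{-1/2}
\]
on all of $\Omega_s$. Hence (\ref{mse}) is uniformly elliptic on compact subsets of $\mathcal D$. By interior and boundary estimates \cite[Chapters 6 and 13]{gt}, a subsequence of $(u_s)$ converges smoothly on these sets to a spacelike function. If equality holds in (\ref{staticineq}), the limit graph is totally geodesic by (\ref{limit}), and so $t$ is constant on $\Sigma$. The converse is clear.
\hfill$\square$\\

\section{Untrapped surfaces in Minkowski spacetime}

\subsection{Proof of Theorem \ref{main}}

We first check that $\HH$ points outward, as in \cite{mst}. Let $L\neq0$ be a null vector. The function $\<x,L\>$ has no critical point on the given spacelike hypersurface, so it attains its maximum on $\Sigma$. At that point $L=a(\nu\pm T)$ with $a>0$, and
\[
0\leq-\Delta_\Sigma\<x,L\>=\<\HH,L\>=a\big(H_\Sigma\pm\Tr_\Sigma(K)\big).
\]
Since $|H_\Sigma|>|\Tr_\Sigma(K)|$ and $\Sigma$ is connected, we get $H_\Sigma>0$ everywhere.

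Let $\Omega$ be the maximal hypersurface constructed in the proof of Theorem \ref{static}, and let $\xi\neq0$ be a constant future causal vector. Then $\xi^\top=\nabla^\Sigma\<x,\xi\>$, and Proposition \ref{formula} gives
\[
-\<\mathcal{P}(\Sigma),\xi\>=\int_\Sigma\alpha(\xi^\top)\geq-\int_\Omega\<T,\xi\>\,|K|^2.
\]
If $K\not\equiv0$, the right-hand side is positive for every such $\xi$, so $\mathcal{P}(\Sigma)$ is future timelike. If $K\equiv0$, then $T$ is constant and $\Omega$ lies in a spacelike hyperplane. Conversely, if $\Sigma$ lies in a spacelike hyperplane, then $\alpha=0$, so $\Sigma$ is time flat and $\mathcal{P}(\Sigma)=0$.

Finally, a complete spacelike hypersurface of $\R^{n,1}$ is an entire graph over $\R^n$. By the Jordan--Brouwer theorem, a closed connected embedded hypersurface of it bounds a compact domain. The conjecture follows.
\hfill$\square$\\

\begin{corollary}\label{alex}
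Let $\Sigma$ be as in Theorem \ref{main} and time flat.
\begin{enumerate}
\item If $|\HH|$ is constant, then $\Sigma$ is a round sphere in a spacelike hyperplane.
\item If $n=3$, then the Hawking mass
\[
\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma|\HH|^2\Big)
\]
is nonpositive, and it vanishes only for round spheres.
\end{enumerate}
\end{corollary}

{\it Proof:}
By the preceding proof, $\Sigma$ bounds a domain immersed in a Euclidean hyperplane, and its mean curvature there is $|\HH|$. The first assertion is then Alexandrov's theorem, whose proof in \cite{reilly} applies to immersed domains. The second is Willmore's inequality.
\hfill$\square$\\

The second assertion is what one needs in $\R^{3,1}$ if, as proposed in \cite{bj}, time flat surfaces are to give lower bounds for the total mass. It fails for general untrapped spheres \cite{bj}. Alexandrov theorems in spacetime under other assumptions can be found in \cite{raulot} and \cite{wwz}.

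\subsection{A time flat torus}

We now show that the spanning hypersurface is needed in Theorem \ref{main}.

\begin{theorem}\label{torus}
There is an embedded untrapped torus in $\R^{3,1}$ on which $\alpha$ is harmonic and nowhere zero. In particular, it is time flat and lies in no spacelike hyperplane.
\end{theorem}

{\it Proof:}
Write the Minkowski metric as $dr^2+r^2d\phi^2+du\,dv$, so that $\<\partial_u,\partial_v\>=1/2$. Let $\Gamma$ be a closed immersed curve in the half-plane $\{\re z>0\}$ with nowhere vanishing curvature. Let $\zeta=p+iq$ be its square root with $p>0$. Choose a parameter $s$ such that $|\zeta'|=|\zeta|$, and write
\[
\zeta'=e^{i\vartheta}\,\overline\zeta.
\]
Then $\Gamma'=2|\Gamma|e^{i\vartheta}$, so $\vartheta'$ never vanishes. Moreover,
\begin{equation}\label{zeta}
|\zeta|^2\cos\vartheta=pp'-qq',\qquad|\zeta|^2\sin\vartheta=pq'+qp',\qquad\zeta''=\zeta+i\vartheta'\zeta'.
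\end{equation}
Consider the surface of revolution $x(s,\phi)$ whose profile curve is given by
\begin{equation}\label{profile}
r=p,\qquad u'=pq'-qp',\qquad v'=\sin\vartheta.
\end{equation}
By (\ref{zeta}) we have $p'^2+u'v'=p^2$, so the induced metric is $p^2(ds^2+d\phi^2)$. In the frame $(\partial_r,\partial_u,\partial_v)$, put
\[
Y=(-q',\ pp'+qq',\ \cos\vartheta),\qquad Z=(q,\ -p^2-q^2,\ 1).
\]
The last identity in (\ref{zeta}) gives $x_{ss}+x_{\phi\phi}=\vartheta'Y$, and the first two give
\begin{gather*}
\<Y,Y\>=p^2,\qquad\<Z,Z\>=-p^2,\\
\<Z,x_s\>=\<Z,Y\>=0,\qquad\<Y,Z_s\>=-p^2.
\end{gather*}
The surface is therefore untrapped, with $e=\pm Y/p$ and $e^\perp=\pm Z/p$. Since $Z_\phi$ is tangent to it, we obtain $\alpha=\pm ds$. This form is harmonic because $(s,\phi)$ are conformal coordinates.

It remains to choose $\Gamma$ so that the profile curve is closed and embedded. In terms of $\Gamma$, (\ref{profile}) reads
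\begin{equation}\label{forms}
du=\frac{\im(\overline\Gamma\,d\Gamma)}{2|\Gamma|},\qquad dv=\frac{\im(d\Gamma)}{2|\Gamma|}.
\end{equation}
Viewed on the half-plane, the right-hand sides have exterior derivatives $\frac12|\Gamma|^{-1}dA$ and $-\frac12\re(\Gamma^{-1})|\Gamma|^{-1}dA$. We take $\Gamma=1+\varepsilon G$, where
\[
G(\tau)=e^{2i\tau}+k\,e^{-i\tau}+l\,e^{i\tau},\qquad\tau\in\R/2\pi\mathbb{Z},
\]
and $k,l$ are real. Let $\mathrm{w}(z)$ be the winding number of $G$ around $z$. By Stokes' formula, $\oint du=\frac12\varepsilon^2F_1$ and $\oint(du+dv)=\frac12\varepsilon^3F_2$, where
\[
F_1=\int_{\mathbb C}\frac{\mathrm{w}(z)}{|1+\varepsilon z|}\,dA,\qquad
F_2=\int_{\mathbb C}\frac{\mathrm{w}(z)}{|1+\varepsilon z|}\re\Big(\frac z{1+\varepsilon z}\Big)dA.
\]
These can be written as line integrals along $G$ of forms depending smoothly on $\varepsilon$. They are thus smooth functions of $(\varepsilon,k,l)$ near $(0,\sqrt2,0)$. At $\varepsilon=0$,
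\begin{align*}
F_1&=\frac1{2i}\oint\overline G\,dG=\pi(2-k^2+l^2),\\
F_2&=\re\Big(\frac1{2i}\oint|G|^2dG\Big)=\pi(kl+l^2).
\end{align*}
Both vanish at $(k,l)=(\sqrt2,0)$, where their Jacobian in $(k,l)$ is invertible. The implicit function theorem gives $(k(\varepsilon),l(\varepsilon))\to(\sqrt2,0)$ for which both periods vanish. The limit curve $G_0=e^{-i\tau}(e^{3i\tau}+\sqrt2)$ satisfies
\[
\im(\overline{G_0'}\,G_0'')=6-2\sqrt2\cos3\tau>0.
\]
So, for small $\varepsilon>0$, the curve $\Gamma$ is immersed with nowhere vanishing curvature, and we obtain an immersed torus.

By (\ref{forms}), $d(u-v)=\varepsilon^2\im(\overline G\,dG)/(2|\Gamma|)$. Also $\im(\overline{G_0}\,G_0')=\sqrt2\cos3\tau$. As $\varepsilon\to0$, the affine image $\big(2(r-1)/\varepsilon,\ 2v/\varepsilon,\ 2(u-v)/\varepsilon^2\big)$ of the profile curve therefore converges smoothly, up to a translation, to
\[
\tau\longmapsto\Big(\re G_0,\ \im G_0,\ \frac{\sqrt2}3\sin3\tau\Big).
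\]
Since $|G_0|^2=3+2\sqrt2\cos3\tau$, a point of this curve determines $e^{3i\tau}$, and then $G_0$ determines $e^{-i\tau}$. The limit curve is thus embedded, and so is the profile curve for small $\varepsilon$. As $r>0$, the torus is embedded.
\hfill$\square$\\

\subsection{Rigidity for the constraint equations}

For two-dimensional spheres, the rigidity of time flat surfaces is a special case of a statement about arbitrary initial data sets. Recall that $(\Omega^3,g,K)$ satisfies the dominant energy condition if $\mu\geq|J|$, where
\[
2\mu=R_g-|K|^2+(\Tr_\Omega K)^2,\qquad J=\Div_\Omega\big(K-(\Tr_\Omega K)g\big)
\]
and $R_g$ is the scalar curvature. If the boundary satisfies $H_\Sigma>|\Tr_\Sigma(K)|$, then $|\HH|$, $\theta$ and $\alpha$ are defined by (\ref{theta}) and (\ref{alpha}). We denote by $*$ the Hodge star on one-forms of $\Sigma$. It is conformally invariant, and $d{*\alpha}$ is $\Div_\Sigma\alpha$ times the area form.

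\begin{theorem}\label{rigid}
Let $(\Omega^3,g,K)$ be a compact connected oriented initial data set satisfying the dominant energy condition. Assume that its boundary $(\Sigma,\sigma)$ is a topological sphere with $H_\Sigma>|\Tr_\Sigma(K)|$. Let $x_0:\Sigma\to\R^{3,1}$ be a conformal untrapped immersion with data $(\sigma_0,\HH_0,\alpha_0)$ such that
\[
|\HH|^2\sigma\geq|\HH_0|^2\sigma_0\qquad\text{and}\qquad d{*\alpha}=d{*\alpha_0}.
\]
Then, for some constant $c>0$, the map $c\,x_0$ extends to an isometric immersion of $\Omega$ into $\R^{3,1}$ with second fundamental form $K$.
\end{theorem}

\begin{remark}
For $K=0$ and $x_0(\Sigma)\subset\R^3$, this is a form of the holographic principle of Hijazi--Montiel \cite{hm}. We follow their completion of the square, which is close to the argument of Dougan--Mason \cite{dm}. The rigidity theorem of \cite{raulot} needs no condition on $\alpha$, but it concerns round boundaries and excludes apparent horizons. The energies of \cite{wy} and \cite{aky} also depend on $\alpha$ only through its divergence, and their positivity is proved there under convexity or admissibility assumptions. None of these assumptions is made here. The reason why $d\alpha$ plays no role is that $*\alpha/2$ enters the boundary Dirac operator as a magnetic potential.
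\end{remark}

We use the notation of \cite{raulot}. Let $\mathbb{S}(\Omega)$ be the complex spinor bundle of rank two, with Clifford multiplication $\gamma$ and Dirac operator $D$. Let $N=-\nu$ and $\SSi=\mathbb{S}(\Omega)_{|\Sigma}$. This is the spinor bundle of $\Sigma$, with Clifford multiplication $\gamma(Y)\gamma(N)$ and Dirac operator $D^\SSi$. We identify vectors and one-forms, and we orient $\Sigma$ so that $\gamma(Y)\gamma(N)=\gamma(*Y)$. The involution $\II=i\gamma(N)$ anticommutes with $D^\SSi$ and with $\gamma(Y)$ for $Y\in T\Sigma$. We write $\varphi^\pm=\frac12(1\pm\II)\varphi$.

Define
\[
\wn_Y=\nabla_Y+\frac i2\gamma(KY),\qquad\wD=\sum_{j=1}^3\gamma(e_j)\wn_{e_j}=D-\frac i2\Tr_\Omega K.
\]
Under the dominant energy condition, Witten's identity \cite{witten,pt} gives
\begin{equation}\label{witten}
\int_\Omega\big(|\wn\psi|^2-|\wD\psi|^2\big)\leq\int_\Sigma\<B\psi,\psi\>
\end{equation}
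for every spinor field $\psi$. Here, for an orthonormal frame $e_1,e_2$ of $T\Sigma$,
\[
B=\sum_{j=1}^2\gamma(e_j)\gamma(N)\wn_{e_j}
=D^\SSi-\frac12H_\Sigma+\frac12\Tr_\Sigma(K)\,\II+\frac i2\gamma\big((K\nu)^\top\big).
\]
By (\ref{theta}), $H_\Sigma-\Tr_\Sigma(K)\II=|\HH|e^{-\theta\II}$. Moreover $e^{\theta\II/2}D^\SSi e^{\theta\II/2}=D^\SSi-\frac i2\gamma(d\theta)$. Using (\ref{alpha}), we obtain
\begin{equation}\label{boost}
e^{\theta\II/2}\,B\,e^{\theta\II/2}=D^\alpha-\frac12|\HH|,\qquad\text{where}\quad D^\alpha:=D^\SSi-\frac i2\gamma(\alpha).
\end{equation}
The operator $D^\alpha$ is self-adjoint and anticommutes with $\II$. For every real function $w$, it satisfies
\begin{equation}\label{gauge}
D^{\alpha+*dw}\big(e^{iw/2}\varphi\big)=e^{iw/2}D^\alpha\varphi.
\end{equation}

\medskip

{\it Proof of Theorem \ref{rigid}:}
For small $\delta$, the map $x_0-s\HH_0/|\HH_0|$, $0\leq s\leq\delta$, is a spacelike immersion of a collar of $\Sigma$, with $\theta=0$ along $\{s=0\}$. The collar is simply connected, and its connection $\wn$ is flat by the Gauss and Codazzi equations. Its spinor bundle is therefore trivialized by a two-dimensional space $\mathcal{Z}$ of $\wn$-parallel spinors. By (\ref{boost}), their restrictions $\varphi_0$ satisfy $D^{\alpha_0}\varphi_0=\frac12|\HH_0|\varphi_0$ on $(\Sigma,\sigma_0)$.

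Write $\sigma=e^{2\omega}\sigma_0$. Since $\Sigma$ is a sphere, its spin structure is unique and $\alpha=\alpha_0+*dw$ for some function $w$. By (\ref{gauge}) and the conformal covariance of the Dirac operator, the spinor $\varphi=e^{(iw-\omega)/2}\varphi_0$ satisfies, on $(\Sigma,\sigma)$,
\[
D^\alpha\varphi=h_0\varphi,\qquad0<h_0:=\tfrac12e^{-\omega}|\HH_0|\leq h:=\tfrac12|\HH|.
\]
Hence $D^\alpha\varphi^\pm=h_0\varphi^\mp$, and self-adjointness gives
\begin{equation}\label{balance}
\int_\Sigma h_0|\varphi^+|^2=\int_\Sigma h_0|\varphi^-|^2.
\end{equation}

The map $\psi\mapsto(D\psi,\psi^+_{|\Sigma})$ is an isomorphism from $H^1$ onto $L^2\oplus H^{1/2}$, and smooth data give smooth solutions (see \cite{hmz} or \cite[Proposition 1]{baer}). The corresponding map for $\wD$ is a compact perturbation of it, so it has index zero. It is also injective. Indeed, if $\wD\psi=0$ and $\psi^+_{|\Sigma}=0$, then (\ref{witten}) and (\ref{boost}) show that $\wn\psi=0$ and $\psi_{|\Sigma}=0$. We can therefore solve
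\[
\wD\psi=0\quad\text{on }\Omega,\qquad\big(e^{-\theta\II/2}\psi\big)^+=\varphi^+\quad\text{along }\Sigma.
\]
Put $\chi=(e^{-\theta\II/2}\psi)^-$. From (\ref{witten}), (\ref{boost}) and (\ref{balance}), we get
\begin{align*}
\int_\Omega|\wn\psi|^2&\leq\int_\Sigma\big(2h_0\re\<\varphi^-,\chi\>-h|\varphi^+|^2-h|\chi|^2\big)\\
&=-\int_\Sigma h_0|\chi-\varphi^-|^2-\int_\Sigma(h-h_0)\big(|\varphi^+|^2+|\chi|^2\big)\leq0.
\end{align*}
So $\wn\psi=0$ and $\psi_{|\Sigma}=e^{\theta\II/2}\varphi$. As $\varphi_0$ ranges over $\mathcal{Z}$, these parallel spinors trivialize $\mathbb{S}(\Omega)$.

Next we show that $H^1(\Omega,\R)=0$. Since $\Sigma$ is a sphere, every class is represented by a closed form $\kappa$ vanishing near $\Sigma$. The preceding argument applies unchanged to the connection $\wn+i\kappa$, which is locally gauge equivalent to $\wn$. It produces a parallel spinor for this connection with the same boundary values as $\psi$. Comparing the two along loops based on $\Sigma$, we see that the periods of $\kappa$ lie in $2\pi\mathbb{Z}$. This holds for every real multiple of $\kappa$, so $\kappa$ is exact.

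Finally, equip $T\Omega\oplus\R T$ with the Lorentzian metric for which $\<T,T\>=-1$ and with the connection
\[
\overline\nabla_Y(Z+aT)=\nabla_YZ+a\,KY+\big(K(Y,Z)+Y(a)\big)T.
\]
For a $\wn$-parallel spinor $\psi$, the form $\eta_\psi(Y)=\<i\gamma(Y)\psi,\psi\>$ satisfies
\[
\nabla\eta_\psi=-|\psi|^2K,\qquad d|\psi|^2=-K(\eta_\psi,\cdot),\qquad|\eta_\psi|=|\psi|^2.
\]
Thus $\eta_\psi$ is closed and $L_\psi=\eta_\psi+|\psi|^2T$ is a parallel null section. The map $\psi\otimes\overline\psi\mapsto L_\psi$ identifies the Hermitian elements of $\mathcal{Z}\otimes\overline{\mathcal{Z}}$ with the four-dimensional space $\mathcal{V}$ of parallel sections, and the $L_\psi$ fill the future light cone of $\mathcal V$. The same construction on the collar identifies these Hermitian elements with $\R^{3,1}$. We obtain a linear isomorphism $A:\mathcal{V}\to\R^{3,1}$ which preserves future light cones. Hence $c^{-1}A$ is an isometry for some $c>0$.

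Define an $\R^{3,1}$-valued one-form $\varpi$ on $\Omega$ by $\<\varpi(Y),AL\>=\<Y,L\>$ for all $L\in\mathcal{V}$. It is closed, because the $\eta_\psi$ are, and so it is exact. For $Y\in T\Sigma$, the number $\<i\gamma(Y)\psi,\psi\>$ is unaffected by the factors $e^{\theta\II/2}$ and $e^{iw/2}$ and by the conformal change. It therefore agrees with its counterpart on the collar, which is $\<dx_0(Y),AL_\psi\>$. So $\varpi=dx_0$ on $T\Sigma$. Now $c\,\varpi$ is the restriction to $T\Omega$ of the parallel isometric trivialization $c^{-1}A$. Its primitive which equals $c\,x_0$ on $\Sigma$ is an isometric immersion with second fundamental form $K$.
\hfill$\square$\\

\begin{corollary}\label{bonnet}
Let $x,x_0:\mathbb{S}^2\to\R^{3,1}$ be untrapped immersions, and assume that $x$ bounds a compact immersed spacelike hypersurface. If they induce the same metric and the same functions $|\HH|$ and $\Div_\Sigma\alpha$, then they differ by an isometry of $\R^{3,1}$ preserving the time orientation.
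\end{corollary}

{\it Proof:}
The spanning hypersurface has $\mu=0$ and $J=0$, and $\HH$ points outward by the proof of Theorem \ref{main}. Theorem \ref{rigid} applies, and $c=1$ because the metrics agree. We conclude since a connected spacelike hypersurface is determined by its two fundamental forms up to such an isometry.
\hfill$\square$\\

A time reflection preserves $\sigma$ and $|\HH|$ and changes the sign of $\alpha$. By Corollary \ref{bonnet}, a time flat sphere bounding a spacelike hypersurface is therefore fixed pointwise by an isometry which reverses time. This gives a second proof of the Bray--Jauregui conjecture in genus zero, without maximal hypersurfaces.

\begin{thebibliography}{WWZ17}

\bibitem[AKY24]{aky} A. Alaee, M. Khuri and S.-T. Yau, \emph{A quasi-local mass}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem[B\"ar26]{baer} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

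\bibitem[Bar84]{bartnik} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem[BS82]{bs} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem[BJ15]{bj} H. L. Bray and J. L. Jauregui, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass}, Comm. Math. Phys. \textbf{335} (2015), 285--307; arXiv:1310.8638.

\bibitem[BJM16]{bjm} H. L. Bray, J. L. Jauregui and M. Mars, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass II}, Ann. Henri Poincar\'e \textbf{17} (2016), 1457--1475.

\bibitem[CWW14]{cww} P.-N. Chen, M.-T. Wang and Y.-K. Wang, \emph{Rigidity of time-flat surfaces in the Minkowski spacetime}, Math. Res. Lett. \textbf{21} (2014), 1227--1240; arXiv:1310.6081.

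\bibitem[DM91]{dm} A. J. Dougan and L. J. Mason, \emph{Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. \textbf{67} (1991), 2119--2122.

\bibitem[Ger83]{gerhardt} C. Gerhardt, \emph{$H$-surfaces in Lorentzian manifolds}, Comm. Math. Phys. \textbf{89} (1983), 523--553.

\bibitem[GT83]{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HM14]{hm} O. Hijazi and S. Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J. Math. \textbf{18} (2014), 489--506.

\bibitem[HMZ02]{hmz} O. Hijazi, S. Montiel and X. Zhang, \emph{Conformal lower bounds for the Dirac operator of embedded hypersurfaces}, Asian J. Math. \textbf{6} (2002), 23--36.

\bibitem[LY03]{liuyau} C.-C. M. Liu and S.-T. Yau, \emph{Positivity of quasilocal mass}, Phys. Rev. Lett. \textbf{90} (2003), 231102.

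\bibitem[MST10]{mst} P. Miao, Y. Shi and L.-F. Tam, \emph{On geometric problems related to Brown--York and Liu--Yau quasilocal mass}, Comm. Math. Phys. \textbf{298} (2010), 437--459.

\bibitem[MTX11]{mtx} P. Miao, L.-F. Tam and N. Xie, \emph{Critical points of Wang--Yau quasi-local energy}, Ann. Henri Poincar\'e \textbf{12} (2011), 987--1017.

\bibitem[PT82]{pt} T. Parker and C. H. Taubes, \emph{On Witten's proof of the positive energy theorem}, Comm. Math. Phys. \textbf{84} (1982), 223--238.

\bibitem[Rau13]{raulot} S. Raulot, \emph{The Dirac operator on untrapped surfaces}, Comm. Math. Phys. \textbf{318} (2013), 411--427; arXiv:1110.3395.

\bibitem[Rei77]{reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[SW93]{sw} D. Sudarsky and R. M. Wald, \emph{Mass formulas for stationary Einstein--Yang--Mills black holes and a simple proof of two staticity theorems}, Phys. Rev. D \textbf{47} (1993), R5209--R5213.

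\bibitem[WWZ17]{wwz} M.-T. Wang, Y.-K. Wang and X. Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. \textbf{105} (2017), 249--290.

\bibitem[WY09]{wy} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942.

\bibitem[Wit81]{witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
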